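\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\strip}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\kq}{\lfloor k^2/4\rfloor}

\begin{document}

\title{The maximum order of interval and permutation graphs\\ of given metric dimension and diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many vertices can a graph of diameter $D$ with a resolving set of size $k$ have? Foucaud, Mertzios, Naserasr, Parreau and Valicov answered this up to a constant factor for interval graphs and permutation graphs. We give the exact answer, for all $k\geq1$ and $D\geq2$, for interval graphs, unit interval graphs and bipartite permutation graphs. For interval graphs with $k\geq2$ and $D\geq3$ it is $(D-2)\kq+\binom k2+kD+2$. For permutation graphs the leading term is $\frac34k^2D$. For $k\geq4$ and $D\geq3$ we find their maximum order exactly unless $D$ is within a constant factor of $\sqrt k$, and up to an additive $O(k)$ in that remaining range.
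\end{abstract}

\section{Introduction}

If the vertices of a graph can be told apart by their distances to a few selected vertices, and all distances are small, then the graph cannot be large. In this paper we determine how large it can be when it is an interval graph or a permutation graph.

\bigskip
\noindent\textbf{Important concepts and definitions.} Graphs are finite, simple and connected, and $d(u,v)$ is the distance between $u$ and $v$.

\begin{definition}[Harary and Melter~\cite{HM}, Slater~\cite{S}]
A set $\{s_1,\ldots,s_k\}$ of vertices is \emph{resolving} if the map $v\mapsto(d(v,s_1),\ldots,d(v,s_k))$ is injective. The \emph{metric dimension} is the least size of such a set.
\end{definition}

We call the $s_i$ \emph{landmarks}, and often refer to them by their indices. Throughout, $D\geq2$ is the diameter and $E=D-2$. All implied constants are absolute.

An \emph{interval graph} has real intervals as vertices, adjacent when they meet. It is a \emph{unit interval graph} if all lengths can be taken equal. For points $u,v$ of the plane, with coordinates $t$ and $b$, write $u<v$ ($u$ is \emph{below} $v$) if $t(u)<t(v)$ and $b(u)<b(v)$. A \emph{permutation graph} has points as vertices, adjacent when they are incomparable. Equal coordinates may be allowed, since the perturbation $(t,b)\mapsto(t-\delta b,b-\delta t)$ removes them without changing the graph.

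\bigskip
\noindent\textbf{Previous work.} For general graphs, the maximum order was found by Hernando, Mora, Pelayo, Seara and Wood~\cite{HMPSW}. Beaudou et al.~\cite[Problem~1]{BDFHMP} ask for its value in any given class, and find it for trees.

Our starting point is the paper of Foucaud, Mertzios, Naserasr, Parreau and Valicov~\cite{FMNPV}. Their bounds for identifying codes and locating-dominating sets in interval and permutation graphs are exact, but those for resolving sets are not. They prove $n\leq2k^2D+4k^2+kD+5k+1$ for interval graphs and $n\leq2k^2(D+3)+3k$ for permutation graphs, with constructions of order about $k^2D/4$ and $k^2D/8$. For unit interval graphs they place the maximum between $kD+1$ and $k(D+2)-2$, and for bipartite permutation graphs between $kD/2$ and $k(2D-1)+2$. The interval bound was extended to distance profiles in~\cite{BBFQR}, again up to a constant factor. Exact results for the neighbourhood version of the problem in graphs of given treewidth or pathwidth appear in~\cite{BFLP}.

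\bigskip
\noindent\textbf{Our results and structure of the paper.} Define
\[
N=D\binom{k+1}2+(D-2)\big(\kq-1\big),\qquad
\psi(p,q)=\min\Big\{2qm+\sum_{i=0}^m\binom{c_i}2\Big\},
\]
where the minimum is over nonnegative integers with $m+c_0+\cdots+c_m=p$. Put $\Psi=\psi(\lfloor k/2\rfloor,\lceil k/2\rceil)+\psi(\lceil k/2\rceil,\lfloor k/2\rfloor)$; we will see that $\Psi=k\sqrt{2k}+O(k)$. We prove that the maximum order of a graph of diameter $D$ with a resolving set of size $k$ is as follows, where $C$ is an absolute constant.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
Class & Range & Maximum order\\\hline
interval & $k\geq2$, $D\geq3$ & $(D-2)\kq+\binom k2+kD+2$\\
 & $k=1$ or $D=2$ & $(D-2)\kq+\binom k2+kD+1$\\
unit interval & all & $kD+1$\\
permutation ($k\geq4$) & $D\geq\min\{C\sqrt k,\Psi+3\}$ & $N-\Psi$\\
 & $3\leq D\leq\sqrt k/C$ & $N-(D-2)(k-D-1)$\\
 & $D\geq3$ & $N-k\min\{D,\sqrt{2k}\}+O(k)$\\
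bipartite permutation & all & $k(D-1)+2$
\end{tabular}
\end{center}

From~\cite{FMNPV} we take two ideas: recording the extreme endpoints of the balls around each landmark, and placing half of the landmarks at each end of the graph. Our models (Lemmas~\ref{lem:intmodel} and~\ref{lem:permmodel}) are continuous forms of the descriptions of distances by layers and orderings used in distance labelling~\cite{BG,GP,GJ}. The routing of shortest paths along the two boundaries of a permutation graph comes from~\cite{BG,GJ}. The new steps are an exact count of the crossings between boundaries of balls, and the analysis of the regions that share a distance vector.

The four classes are treated in Sections~\ref{sec:int} to~\ref{sec:bip}, and Section~\ref{sec:conc} states what remains open. One case analysis is deferred to Appendix~\ref{app}.

\section{Interval graphs}\label{sec:int}

We first change coordinates so that distances can be read directly. Let $M\geq2$ and let $F$ be a nondecreasing map from $\{1,\ldots,M\}$ to itself with $F(m)>m$ for $m<M$. Put $J_m=[m,m+\frac12]$ for $m<M$, and $J_M=[M,\infty)$. Define $\tilde F(x)=F(m)+\frac{x}{3M}$ on $J_m$ for $m<M$, and $\tilde F(x)=x+\frac13$ on $J_M$. Interpolate linearly, with slope $1$ on $(-\infty,1]$.

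The \emph{extension} $\tilde F$ is an increasing homeomorphism of $\mathbb R$ with $\tilde F(x)>x$, and it maps $J_m$ into the interior of $J_{F(m)}$. Suppose that a nonempty composition of such maps sends $m$ to $m'$. Then the composition of their extensions sends $m$ outside $\{1,\ldots,M\}$, to a point that is smaller than the same elements of this set as $m'$.

Every increasing homeomorphism $T$ with $T(x)>x$ becomes a translation after an increasing change of coordinate $\alpha$: map $[0,T(0))$ linearly onto $[0,1)$ and extend by $\alpha(T(x))=\alpha(x)+1$.

\begin{lemma}\label{lem:intmodel}
Every interval graph has a model by intervals $[\ell_v,r_v]$ of length less than $1$ in which no two endpoints differ by an integer, and $d(u,v)=1+\lceil\ell_v-r_u\rceil$ whenever $r_u<\ell_v$.
\end{lemma}
\begin{proof}
Take a model with endpoints $1,\ldots,2n$ and let $F(m)=\max\{r_w:\ell_w\leq m\}$. By connectivity, $F(m)>m$ for $m<2n$. The largest endpoint in the ball of radius $j$ around $u$ is $F^j(r_u)$. So for $r_u<\ell_v$ we have $d(u,v)\geq j+2$ if and only if $\tilde F^j(r_u)<\ell_v$. Now change the coordinate so that $\tilde F$ becomes $x\mapsto x+1$.
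\end{proof}

\begin{theorem}\label{thm:int}
An interval graph of order $n$ and diameter $D$ with a resolving set of size $k$ satisfies
\[n\leq(D-2)\kq+\binom k2+kD+2.\]
If $k=1$ or $D=2$, the final $2$ can be replaced by $1$.
\end{theorem}
\begin{proof}
Translate the model of Lemma~\ref{lem:intmodel} so that every interval meets $(0,E+1)$ and no endpoint is an integer. This is possible because $\max\ell_v-\min r_v<E+1$. For a landmark $s_i=[\ell_i,r_i]$, its \emph{right cuts} are the numbers $r_i+j$ and its \emph{left cuts} are the numbers $\ell_i-j$, for $j=0,1,\ldots$, that lie in $(0,E+1)$. For any interval $v=[\ell,r]$ let
\[\sigma_i(v)=\#\{\text{right cuts of $s_i$ smaller than }\ell\}-\#\{\text{left cuts of $s_i$ larger than }r\}.\]
For a vertex $v\neq s_i$ we have $d(v,s_i)=1+|\sigma_i(v)|$. Hence $n-k$ is at most the number of \emph{absolute vectors} $(|\sigma_i(v)|)_i$. We first count the \emph{signed vectors} $\sigma(v)=(\sigma_i(v))_i$.

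Give each landmark a \emph{level} $\beta_i\in\{0,\ldots,E\}$ such that $s_i$ meets $(\beta_i,\beta_i+1)$. A landmark has $D$ cuts, unless it contains an integer, in which case it has $D-1$. Let $a$ be the number of these \emph{straddling} landmarks.

In the strip $\{(\ell,r):0<r-\ell<1\}$, a right cut $y$ is the chord $\ell=y$ and a left cut $x$ is the chord $r=x$. They cross if and only if $0<x-y<1$. So the chords of $s_i$ and $s_j$ cross exactly $d(s_i,s_j)-1$ times, and the number of regions, which is the number of signed vectors, is
\begin{equation}\label{eq:int}
1+kD-a+\sum_{i<j}\big(d(s_i,s_j)-1\big).
\end{equation}

We have $d(s_i,s_j)-1\leq|\beta_i-\beta_j|+1$. Call the pair \emph{short} if this is strict, and let $g$ be the number of short pairs. With $p_l=\#\{i:\beta_i\leq l\}$,
\[\sum_{i<j}|\beta_i-\beta_j|=\sum_{l=0}^{E-1}p_l(k-p_l)\leq E\kq-u,\]
where $u$ counts the $l<E$ with $|2p_l-k|>1$. Let $f$ be the number of signed vectors minus the number of absolute vectors. Then
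\[n\leq E\kq+\binom k2+kD+1+k-(a+g+u+f).\]

Shift each non-straddling landmark to $s_i-\beta_i\subset(0,1)$. Two such landmarks form a short pair if their shifts meet, and also if the one of smaller level has its shift further right. Suppose that the shifts form $c$ connected components. Inside the components we find at least $k-a-c$ short pairs. Call a component \emph{flat} if its members have a single level, and \emph{mixed} otherwise.

Let $J$ be the union of the landmarks of a flat component. If $J$ contains a cut of a landmark $s_j$ outside the component, then $s_j$ is straddling. It forms a short pair with the member containing that cut, and this pair has not been counted. Otherwise, consider tiny intervals just left and just right of $J$. They have $\sigma_i=-1$ and $\sigma_i=1$ on the component, and agree in all other coordinates. Different components give different left vectors, so each one contributes $1$ to $f$. Thus every flat component adds $1$ to $g+f$.

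For a mixed component $K$, let $I_K=\{\min_K\beta,\ldots,\max_K\beta-1\}$. Take a maximal family of mixed components whose sets $I_K$ are disjoint. For any other mixed component $K'$, the set $I_{K'}$ meets some $I_K$ of the family. Of these two components, take a member of least level in the right one and a member of greatest level in the left one. They form a new short pair. Within the family, the values $p_l$ at $l=\min I_K$ differ pairwise by at least $2$, so all but at most one of these $l$ are counted by $u$.

Altogether $a+g+u+f\geq k-1$. The sum is at least $k$ if there is no mixed component, which is the case when $k=1$ or $D=2$.
\end{proof}

\begin{proposition}
The bounds of Theorem~\ref{thm:int} are attained for all $k\geq1$ and $D\geq2$.
\end{proposition}
\begin{proof}
For $k=1$ take a path. For $D=2$ take $k$ disjoint landmarks, one interval for each nonempty set of consecutive landmarks, and one interval meeting none. Let the interval that meets all landmarks be universal.

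Now let $k\geq2$, $E\geq1$ and $p=\lfloor k/2\rfloor$. Place $s_1,\ldots,s_p$ in $(0,1)$ and $s_{p+1},\ldots,s_k$ in $(E,E+1)$. Let their shifts appear in this order and be disjoint, except that $\ell_p<\ell_{p+1}-E<r_p<r_{p+1}-E$. There is one short pair, so by~\eqref{eq:int} there are $E\kq+\binom k2+kD$ signed vectors.

Suppose that $v,w$ have equal absolute vectors and lie left and right of some $s_i$, say with $i\leq p$. Then $\sigma_{p+1}(v)=-E-1$. Since $\sigma_{p+1}\leq1$, the same holds for $w$, so $w$ ends before $\ell_{p+1}-E<r_p$. Hence $i<p$, and both $v$ and $w$ lie left of $s_p$. Neither meets a landmark, as the other could not meet the same one. So the only coincidences are among the $p$ gaps left of $s_p$, and among the $k-p$ gaps right of $s_{p+1}$. We discard $k-2$ of these signed vectors to remove all coincidences.

A \emph{test interval} is a closed subinterval of $[0,E+1]$ of length at most $1$ whose endpoints are not cuts. For each remaining vector $\tau$, let $I_\tau$ be the union of the test intervals with vector $\tau$. It is an interval, because regions are convex. Let $G$ be the intersection graph of the $I_\tau$ and the landmarks. It has the required order. No vector of a test interval of length $1$ was discarded.

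Intervals of length at most $1$ whose values of $\sigma_i$ differ by at least $2$ are separated by a cut that depends only on these values. So $\sigma_i$ changes by at most $1$ along an edge of $G$. If a test interval or landmark $v$ has $\sigma_i(v)>0$, then some test interval of length $1$ contains both $\ell_v$ and the last right cut of $s_i$ before $\ell_v$. This gives a neighbour with smaller $\sigma_i$. The case $\sigma_i(v)<0$ is symmetric. Hence $d(v,s_i)=1+|\sigma_i(v)|$ for all vertices $v\neq s_i$, and the landmarks are resolving.

Finally, the intervals $[l,l+1]$ for $0\leq l\leq E$ give a dominating path on $E+1$ vertices, and $d(s_1,s_k)\geq D-1$. If $k\geq3$ then $d(s_1,s_k)=D$. If $k=2$, the gap left of $s_1$ is at distance $D$ from $s_2$. So the diameter is $D$.
\end{proof}

\section{Unit interval graphs}

The $k$-th power of a path on $kD+1$ vertices has diameter $D$, and its first $k$ vertices are resolving~\cite{FMNPV}. This example is optimal.

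\begin{theorem}
A unit interval graph of diameter $D$ with a resolving set of size $k$ has at most $kD+1$ vertices.
\end{theorem}
\begin{proof}
Order the vertices $v_1,\ldots,v_n$ from left to right. Each $\sigma_i$ is nondecreasing in this order. A shortest path from $v_1$ to $v_n$ has consecutive vertices $x\leq s_i\leq y$, and both are equal or adjacent to $s_i$. Hence $\sigma_i(v_n)-\sigma_i(v_1)\leq d(v_1,x)+d(y,v_n)\leq D-1$. So there are at most $k(D-1)+1$ signed vectors, and $n\leq k+k(D-1)+1$.
\end{proof}

\section{Permutation graphs}

\begin{theorem}\label{thm:perm}
There is a constant $C$ with the following property. Let $G$ be a permutation graph of order $n$ and diameter $D\geq3$, with a resolving set of size $k\geq4$.
\begin{enumerate}[(i)]
\item If $D\geq\min\{C\sqrt k,\Psi+3\}$, then $n\leq N-\Psi$.
\item If $D\leq\sqrt k/C$, then $n\leq N-(D-2)(k-D-1)$.
\item In all cases, $n\leq N-k\min\{D,\sqrt{2k}\}+O(k)$.
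\end{enumerate}
\end{theorem}

We will use some elementary facts on $\psi$. Taking $m=\lfloor p/(2\sqrt q)\rfloor$ and nearly equal $c_i$ gives $\psi(p,q)\leq2p\sqrt q$, so $\Psi\leq k\sqrt{2k}$. For $k/4\leq p,q\leq k$, an optimal choice therefore has $m=O(\sqrt k)$ and $\min c_i=O(\sqrt k)$. As $\psi$ is nondecreasing in both arguments, it follows that
\begin{equation}\label{eq:lip}
\text{in this range, changing $p$ or $q$ by $1$ changes $\psi(p,q)$ by $O(\sqrt k)$.}
\end{equation}
Summing $\binom{c_i}2+2q\geq(2\sqrt q-\frac12)c_i$ over $i$ gives $\Psi=k\sqrt{2k}+O(k)$.

\subsection{A model in a strip}

Let $\strip=\{(t,b):|t-b|<1\}$ and $\phi(t,b)=(b+1,t+1)$. The map $\phi$ preserves the order, and $u<\phi u$ holds exactly when $u\in\strip$. We draw $t$ horizontally and $b$ vertically. Points are \emph{generic} if their $\phi$-orbits share no $t$-coordinate and no $b$-coordinate.

\begin{lemma}\label{lem:permmodel}
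Every permutation graph has a model by generic points of $\strip$ in which, for $u<v$ and $j\geq0$, we have $d(u,v)\geq j+2$ if and only if $\phi^ju<v$.
\end{lemma}
\begin{proof}
Start with coordinates $1,\ldots,n$ on both axes. Let $F(m)=\max\{t(w):b(w)\leq m\}$ and $H(m)=\max\{b(w):t(w)\leq m\}$. By connectivity, both exceed $m$ for $m<n$.

Let $M_j$ be the coordinatewise maximum of the ball of radius $j$ around $u$. This ball is connected, so a vertex at distance at least $j+2$ from $u$ is below all of it or above all of it. Consequently $M_{j+1}$ is the coordinatewise maximum of the vertices not above $M_j$. This is the image of $M_j$ under $(t,b)\mapsto(F(b),H(t))$. So this map has the property claimed for $\phi$, and so does $(t,b)\mapsto(\tilde F(b),\tilde H(t))$.

Choose an increasing homeomorphism $\alpha$ with $\alpha\circ\tilde F\circ\tilde H=\alpha+2$. In the coordinates $(\alpha(t),\alpha(\tilde F(b))-1)$ the last map becomes $\phi$. Each vertex is below its image, so it lies in $\strip$. Genericity follows from the property of extensions noted in Section~\ref{sec:int}.
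\end{proof}

For generic $u,v\in\strip$, if one coordinate of $v$ exceeds that of $\phi u$, then $u<v$. So exactly one of the following cases occurs, for exactly one $j$:
\[
h(u,v)=\begin{cases}2j&\text{if $v$ is incomparable with $\phi^ju$,}\\ 2j+1&\text{if $\phi^ju<v<\phi^{j+1}u$.}\end{cases}
\]
We have $h(v,u)=-h(u,v)$ and $h(u,\phi v)=h(u,v)+2$, and $u<v$ if and only if $h(u,v)\geq1$. Moreover,
\begin{equation}\label{eq:add}
h(u,w)=h(u,v)+h(v,w)\quad\text{if $h(u,v)$ is even and $h(u,w),h(v,w)$ are odd.}
\end{equation}
Indeed, we may assume $h(u,v)=0$. If the two odd values differed, some $\phi^jw$ would lie between $u$ and $v$, making them comparable.

A \emph{configuration} consists of generic points $s_i^0\in\strip$ and \emph{levels} $\beta_i\in\{0,\ldots,E\}$, for $i\in S=\{1,\ldots,k\}$, such that $h_{ij}=h(s_i^0,s_j^0)$ satisfies $|h_{ij}|\leq2$. Put $s_i^l=\phi^ls_i^0$ and $s_i=s_i^{\beta_i}$. The point $s_i^l$ is an \emph{up-corner} if $\beta_i\leq l\leq E$, and a \emph{down-corner} if $0\leq l\leq\beta_i$. Let
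\[\sigma_i(v)=\#\{\text{up-corners of $i$ below }v\}-\#\{\text{down-corners of $i$ above }v\}.\]
Signed and absolute vectors are defined as before.

A graph with a resolving set gives a configuration. In the model of Lemma~\ref{lem:permmodel}, let $\beta_i$ be the largest $j$ such that $\phi^{-j}s_i$ is equal to or above a vertex. As the diameter is $D$, we have $\beta_i\leq E$ and no vertex is above $s_i^{E+1}$. By maximality, no vertex is below $s_i^{-1}$, and hence no $s_j^0$ is. So $|h_{ij}|\leq2$, and $d(v,s_i)=1+|\sigma_i(v)|$ for all vertices $v\neq s_i$.

\subsection{Counting the distance vectors}

The \emph{quadrant} of an up-corner $c$ is $\{v:c<v\}$, and that of a down-corner is $\{v:v<c\}$. Its boundary in $\strip$ is a \emph{cut}. A \emph{region} is a connected component of a level set of $\sigma$ in $\strip$.

\begin{lemma}\label{lem:cross}
There are $1+kD+\sum_{i<j}w_{ij}$ regions, where $w_{ij}=|h(s_i,s_j)|+1$ if $h_{ij}$ is odd, and $w_{ij}=D-|h_{ij}|/2$ if $h_{ij}$ is even.
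\end{lemma}
\begin{proof}
The $kD$ cuts are arcs joining the two sides of $\strip$, and no three meet. The cuts of landmark $i$ are disjoint, except that two of them touch at $s_i$. Since $\sigma_i(s_i)=0$, this contact separates nothing. So it suffices to show that the cuts of $i$ and $j$ cross $w_{ij}$ times.

The cuts of two up-corners, or of two down-corners, cross once if the corners are incomparable, and never otherwise. The cuts of an up-corner $c$ and a down-corner $c'$ cross only if $c<c'$, and then at those of $(t(c),b(c'))$ and $(t(c'),b(c))$ that lie in $\strip$. This gives two crossings if $h(c,c')=1$, one if $h(c,c')=2$, and none otherwise.

Assume $H=h(s_i,s_j)=h_{ij}+2(\beta_j-\beta_i)\geq0$. Then no up-corner of $j$ is below a down-corner of $i$. There are $\lceil H/2\rceil$ pairs $l\geq\beta_i$, $m\leq\beta_j$ with $h(s_i^l,s_j^m)\in\{1,2\}$. They satisfy $l\leq m$, so both points are corners. This settles the odd case. In the even case put $\eta=\max\{0,h_{ij}/2\}$. There are also $E+1-\beta_j-\eta$ incomparable pairs of up-corners, and $\beta_i+1-\eta$ of down-corners. Adding $H/2$ gives $D-|h_{ij}|/2$.
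\end{proof}

Let $\rho$ be the number of regions minus the number of signed vectors. A nonempty $R\subseteq S$ is a \emph{fold} if there are points $x,y$ with $\sigma_i(x)=-1$ and $\sigma_i(y)=1$ for $i\in R$, and $\sigma_j(x)=\sigma_j(y)$ for $j\notin R$. Then $x<s_i<y$, so
\begin{equation}\label{eq:fold}
\sigma_j(x)=\sigma_j(s_i)\qquad\text{for all }i\in R,\ j\notin R.
\end{equation}
Thus $R$ determines its \emph{lower vector} $\sigma(x)$.

A fold is \emph{connected} if its landmarks induce a connected graph. Distinct connected folds $R,R'$ have distinct lower vectors. Indeed, if they meet and $R'\not\subseteq R$, then some $j\in R'\setminus R$ is adjacent to a member of $R$, and the two vectors have $0$ and $-1$ in coordinate $j$. If they are disjoint, equal vectors would put each of them below the other.

All $k$ singletons are folds. Let $f$ be the number of connected folds of size at least $2$. A lower vector shares its absolute vector with a signed vector of larger sum. Hence
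\begin{equation}\label{eq:count}
n\leq1+kD+\sum_{i<j}w_{ij}-\rho-f.
\end{equation}

Split $S$ into two \emph{sides}, $P=\{i:\beta_i\leq E/2\}$ and $Q=S\setminus P$, of sizes $p$ and $q$. Put $\iota=\kq-pq$ and $\gamma_i=\min\{\beta_i,E-\beta_i\}$. A pair within a side has \emph{cost} $\lambda_{ij}=D-w_{ij}$, and is \emph{good} if $h_{ij}$ is even. A \emph{cross} pair $i\in P$, $j\in Q$ has cost $\lambda_{ij}=D+E-w_{ij}$, and is good if $h_{ij}$ is odd. All other pairs are \emph{bad}. By Lemma~\ref{lem:cross}, the costs are the following nonnegative integers.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ll}
 & good & bad\\\hline
same side & $|h_{ij}|/2$ & at least $E-2|\gamma_i-\gamma_j|$\\
cross & $2\gamma_i+2\gamma_j+1-h_{ij}$ & $E+|h_{ij}|/2$
\end{tabular}
\end{center}
With $\Lambda=\sum_{i<j}\lambda_{ij}$, inequality~\eqref{eq:count} becomes
\begin{equation}\label{eq:loss}
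n\leq N+E+1-L,\qquad\text{where }L=E\iota+\Lambda+\rho+f.
\end{equation}
It remains to bound the \emph{loss} $L$ from below.

\subsection{Configurations with few bad pairs}

A \emph{lift} of $W\subseteq S$ is a choice of a point $s_i^*$ in the orbit of $s_i$, for each $i\in W$, such that $h^*_{ij}=h(s_i^*,s_j^*)$ lies in $\{-1,0,1\}$ within a side, and in $\{0,1,2\}$ for $i\in P$, $j\in Q$. A cross pair is \emph{far} if $h_{ij}^*=2$. Define integers $a_i$ and $e_i$ by
\[s_i=\phi^{a_i}s_i^*\ \ (i\in P),\qquad s_j=\phi^{E-a_j}s_j^*\ \ (j\in Q),\qquad e_i=a_i-\gamma_i.\]
Thus $s_i^0=\phi^{e_i}s_i^*$ on $P$ and $s_j^0=\phi^{-e_j}s_j^*$ on $Q$. A good cross pair costs $2a_i+2a_j$. Applying $\phi$ to the whole lift decreases $a$ by $1$ on $P$ and increases it by $1$ on $Q$.

\begin{lemma}\label{lem:lift}
Let $W$ meet both sides. Then $W$ has a lift in each of these cases:
\begin{enumerate}[(a)]
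\item $W$ has no bad pair;
\item $W$ has one bad pair, and at least two members on each side;
\item any five or fewer members of $W$ have a common good partner in $W$ on each side.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph of good pairs in $W$ is connected. The values $h(s_i,s_j)$ sum to zero around each of its triangles. This is~\eqref{eq:add} if the triangle meets both sides. Otherwise it follows by using a common good partner on the other side.

They then sum to zero around every cycle. In cases (a) and (b) this is because the graph has a universal vertex. In case (c), the fundamental cycles of a breadth-first tree have length at most $5$, and so have a common good partner.

Hence $h(s_i,s_j)=\theta_j-\theta_i$ on good pairs, for integers $\theta_i$ that are even on $P$ and odd on $Q$. Put $s_i^*=\phi^{-\lfloor\theta_i/2\rfloor}s_i$. Good pairs now have $h^*=0$ within a side and $h^*=1$ across.

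A bad pair within a side has a common good partner on the other side. So both of its points lie between some $w$ and $\phi w$, which gives $|h^*|\leq1$. A bad cross pair $i,j$ has a common good partner $j'\in Q$. Then $s_i^*<s_{j'}^*<\phi s_i^*$ and $s_j^*$ is incomparable with $s_{j'}^*$, which gives $0\leq h_{ij}^*\leq2$.
\end{proof}

Given a lift, let $\Gamma$ be the graph on $W$ formed by the bad pairs that are not far. A \emph{piece} is a component of $\Gamma$ that lies within one side. It is \emph{clean} if none of its members is in a far pair.

\begin{lemma}\label{lem:pieces}
Let $W$ have a lift and $B$ bad pairs.
\begin{enumerate}[(a)]
\item At most two components of $\Gamma$ are not pieces, and at least $|W|-B-4$ pieces are clean.
\item The pieces of each side form a sequence in which the clean pieces are consecutive. Let $U$ be a union of at least two consecutive pieces, with $a=0$ on $U$. Then $U$ is a connected fold, unless a member of $U$ is in a far pair with some $j$ having $e_j>0$, or a corner of a landmark outside $W$ has a coordinate in the corresponding range of $\{s_i:i\in U\}$.
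\item If $W=S$ and no pair is far, then $\rho\geq E+1-\lambda_{ij}/2$ for every good cross pair $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A cross pair is an edge of $\Gamma$ exactly when $t(s_j^*)<t(s_i^*)$ or $b(s_j^*)<b(s_i^*)$. The edges of each of these two kinds form a connected graph, as one sees from the extreme $i$ and $j$. This gives the first claim. Comparing $s_j^*$ with $\phi s_i^*$ shows in the same way that the far pairs form at most two connected graphs. So $B'$ far pairs involve at most $B'+2$ landmarks, while there are at least $|W|-(B-B')-2$ pieces.

(b) We treat $P$; the other side is symmetric. On $P$, the graph $\Gamma$ is the comparability graph of the points $s_i^*$. So its components are arranged from north-west to south-east. A point above (or below) two components is above (or below) all components between them. Hence the pieces are consecutive among these components, and so are the clean pieces.

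Take $x$ just below the coordinatewise minimum of $U$, and $y$ just above the maximum. For $i\in P\cap W$, the point $\phi s_i^*$ is above $y$ and $\phi^{-1}s_i^*$ is below $x$. If $i\notin U$, then $s_i^*$ has no coordinate in the ranges of $U$. For $j\in Q\cap W$, the point $s_j^*$ is above $y$ and $\phi^{-2}s_j^*$ is below $x$. So is $\phi^{-1}s_j^*$, unless $j$ is in a far pair with a member of $U$, and this point is a corner only if $e_j>0$. So, apart from the stated exceptions, $x$ and $y$ show that $U$ is a fold. It is connected because members of different pieces are adjacent.

(c) Here $s_j^*<\phi s_i^*$ for all $i,j$. So a slightly enlarged bounding box $K$ of the lift lies in $\strip$ and below $\phi K$. The north-west and south-east corners of $\phi^lK$ then have the same signed vector. For $a_i\leq l\leq E-a_j$, they are separated by the overlapping quadrants of the up-corner $\phi^ls_i^*$ and the down-corner $\phi^ls_j^*$. Different $l$ give different vectors.
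\end{proof}

A \emph{run} is a string of consecutive pieces in which any two or more consecutive pieces form a connected fold. A run of $c$ pieces contributes $\binom c2$ to $f$. The coordinate ranges of a whole sequence have length less than $2$, so an orbit has at most two values in each range. Thus a landmark outside $W$ breaks the two sequences in at most eight places in total, and each break spoils at most one piece.

\begin{lemma}\label{lem:far}
Suppose that $k\geq4$, $\iota=0$, and $S$ has a lift and exactly one bad pair, which is far. Then $L\geq E+1+\Psi$.
\end{lemma}

The proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:explicit}
If $k\geq4$, then $L\geq\min\{2E,\,E+1+\Psi\}$.
\end{lemma}
\begin{proof}
Suppose $L<2E$. Then $\iota\leq1$, so both sides are nonempty. Let $B$ be the number of bad pairs.

If $B=0$, choose a lift with $\min_Pa=0$, and put $a^*=\min_Qa\geq0$. The cross pairs cost $2q\sum_Pa+2p\sum_Qa$. On each side, deleting the landmarks with $a>0$ leaves runs. So the first term and the folds in $P$ total at least $\psi(p,q)$. The second term and the folds in $Q$ total at least $\psi(q,p)+a^*$; for $a^*>0$ this follows from $\psi(q,p)\leq2p(q-1)$. Also $\rho\geq E+1-a^*$. Hence $L\geq E\iota+E+1+\psi(p,q)+\psi(q,p)$. This forces $\iota=0$, and we are done.

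If $B\geq1$, let $g=\max\gamma_i$. Every cross pair containing a fixed landmark that attains $g$ costs at least $2g$. The table then gives $\Lambda\geq2g\min\{p,q\}+(E-2g)B\geq E$. Hence $\iota=0$, so $p,q\geq2$, and the same inequality gives $B=1$.

Take a lift. The bad pair, together with at most one good cross pair, costs at least $E$. If it is not far, Lemma~\ref{lem:pieces}(c) applied to another good cross pair gives $L>2E$. So it is far, and Lemma~\ref{lem:far} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perm}}

If $E>\Psi$, then (i) and (iii) follow from~\eqref{eq:loss} and Lemma~\ref{lem:explicit}. So let $1\leq E\leq\Psi$. We may assume that $k$ is large. In (i) and (ii) this is forced by taking $C$ large, and in (iii) only finitely many pairs $(k,D)$ are excluded. Put $\mu=\min\{E,\sqrt{2k}\}$. We may also assume $L\leq2k\mu$, since otherwise all three bounds hold. Then $\iota\leq2k$, so $p,q=k/2+O(\sqrt k)$.

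Call a landmark \emph{deep} if $\gamma_i>E/4$, and \emph{wild} if it is in more than $k/20$ bad pairs. A cross pair with a deep member costs at least $E/2$, and so does a bad pair with no deep member. So there are $O(L/(Ek))=O(\mu/E)=O(1)$ deep landmarks, and hence $O(\mu/E)$ wild ones. The set $W$ of landmarks that are not wild has a lift by Lemma~\ref{lem:lift}(c). Each member of $W$ has at least $k/3$ good cross partners in $W$.

Let $i$ and $j$ minimise $a$ on $P\cap W$ and $Q\cap W$. Only $O(k^{3/2})$ pairs have positive cost. So $W$ has a cross pair $i',j'$ of cost $0$ such that $i,j'$ and $i',j$ are good. Then $a_{i'}+a_{j'}=0$ and $a_i+a_j=(a_i+a_{j'})+(a_{i'}+a_j)\geq0$. We can therefore shift the lift so that $a$ has minimum $0$ on both sides.

Let $m_P$ and $m_Q$ count the members of $W$ with $a>0$ on the two sides. Then $m=m_P+m_Q=O(L/k)=O(\sqrt k)$. So every $i\in W$ has a good cross partner with $a=0$, and the table gives $a_i\geq\gamma_i$.

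Let $B$ be the number of bad pairs in $W$. We claim that for $E\geq4$,
\begin{equation}\label{eq:master}
\Lambda\geq2|Q\cap W|\,m_P+2|P\cap W|\,m_Q+(E-4)B.
\end{equation}
Each cross pair in $W$ can pay $2$ for each of its members with $a>0$, and a further $E-4$ if it is bad. A bad pair within a side pays $E-4$, except for a deficit of at most $2\gamma_i$ at a member with $\gamma_i>2$. Such an $i$ is in at most $k/20$ bad pairs. It has an unused surplus $2(a_i-1)\geq\gamma_i$ on each of at least $k/3$ good cross pairs, which covers its deficits. This proves~\eqref{eq:master}.

\medskip
\noindent\emph{Proof of (i).} Since $\mu/E=O(1/C)$, we have $W=S$ and $\iota+B\leq k/100$ for large $C$. The number $p'$ of clean pieces in $P$ satisfies $p-2B\leq p'\leq p$. Deleting the at most $m_P$ of them that have a member with $a>0$ leaves runs. So $2qm_P$ and the folds in $P$ total at least $\psi(p',q)$, and similarly for $Q$. By~\eqref{eq:lip} and~\eqref{eq:master},
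\[L\geq\Psi+\big(E-O(\sqrt k)\big)(\iota+B)+\rho\geq\Psi+\tfrac23E(\iota+B)+\rho.\]
If $\iota+B\geq2$, this is at least $\Psi+E+1$. The same is true if no pair is far, by Lemma~\ref{lem:pieces}(c). The only remaining case is that of Lemma~\ref{lem:far}.

\medskip
\noindent\emph{Proof of (ii).} Apply Lemma~\ref{lem:pieces} to $W_0=\{i\in W:a_i=0\}$, on which $\gamma=e=0$. Put $m'=k-|W_0|$. Each landmark outside $W_0$ is in at least $k/30$ pairs of positive cost. So the pairs not contained in $W_0$ cost at least $m'k/60$ in total.

In $W_0$, each of the $B_1$ edges of $\Gamma$ costs at least $E$, and each far pair costs $E+1$. We obtain at most $2+8m'$ runs, which contain at least $k-9m'-B_1-2$ pieces. Since $\binom c2\geq Ec-\binom{E+1}2$,
\[EB_1+f\geq E(k-9m'-2)-(2+8m')\binom{E+1}2\geq E(k-E-3)-17m'E^2.\]
If $m'\geq1$, then $m'(k/60-17E^2)\geq E+1$ for large $C$. If $m'=0$, then either there is a far pair, or $\rho\geq E+1$. In all cases $L\geq E+1+E(k-E-3)$, which is (ii).

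\medskip
\noindent\emph{Proof of (iii).} By (i) we may assume $E<C\sqrt k$, so it suffices to show $L\geq k\mu-O(k)$. This is trivial for $E<4$. Otherwise~\eqref{eq:master} gives $\Lambda\geq km+(E-4)B-O(k)$. The clean pieces of $W$ yield at most $m+O(1)$ runs, which contain at least $k-B-m-O(1)$ pieces. A run of $c$ pieces satisfies $\binom c2+k\geq(\sqrt{2k}-\frac12)c$. Hence
\[L\geq(\mu-4)\big(k-m-O(1)\big)-O(k)=k\mu-O(k).\]
This completes the proof of Theorem~\ref{thm:perm}.\qed

\subsection{The constructions}

\begin{proposition}
Let $k\geq4$. There are permutation graphs of diameter $D$, with a resolving set of size $k$, of order at least
\begin{enumerate}[(A)]
\item $N-\Psi$, if $D\geq5$;
\item $N-(D-2)(k-D-1)$, if $3\leq D\leq\lfloor k/2\rfloor-3$.
\end{enumerate}
Hence bounds (i) and (ii) of Theorem~\ref{thm:perm} are attained, and (iii) is attained up to $O(k)$.
\end{proposition}
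\begin{proof}
Let $p=\lfloor k/2\rfloor$, $q=\lceil k/2\rceil$ and $\eps=1/k$. The points $s_i^0$ use each of the values $\frac12\eps,\frac32\eps,\ldots,1-\frac12\eps$ once in each coordinate. So $s_i^l$ is interior to the square $K_l=[l,l+1]^2$, and $|h_{ij}|\leq1$. In describing the configurations we identify $i$ with $s_i^0$.

\emph{Configuration A.} Let $P$ and $Q$ be antichains, with all of $P$ below all of $Q$. Take $m,c_0,\ldots,c_m$ optimal for $\psi(p,q)$. All $c_i$ are positive, since otherwise we could decrease $m$ and increase another $c_i$. Along $P$, place strings of $c_0,\ldots,c_m$ landmarks of level $0$, separated by single landmarks of level $1$. Treat $Q$ likewise, with $\psi(q,p)$ and the levels $E$ and $E-1$.

\emph{Configuration B.} All of $P$ has level $0$ and all of $Q$ has level $E$. From north-west to south-east, $P$ consists of three parts: $p-E-1\geq4$ points whose comparability graph is a path, an antichain of $E$ \emph{free} points, and a point $i_1$. Likewise $Q$ consists of a point $j_1$, an antichain of $E$ free points, and such a path on $q-E-1$ points. Start with all of $P$ below all of $Q$. Let $i_2$ have the largest $b$ in $P$, and $j_2$ the smallest $b$ in $Q$. Exchange the $t$-coordinates of $i_1$ and $j_1$, and the $b$-coordinates of $i_2$ and $j_2$. There are $k-2E-2$ bad pairs, and $\Lambda=E(k-2E-2)$.

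A \emph{module} of a graph is a vertex set to which each other vertex is completely joined or not joined at all. In B, a module of the comparability graph of $P$ that has at least two points and meets the path must contain the whole path.

\medskip
\noindent\emph{Step 1: $\rho\leq E+1$.} Let $x,y$ be generic points in different regions, with $\sigma(x)=\sigma(y)$. They are incomparable, because $\sigma$ is monotone. Say that $x$ is north-west of $y$.

Every quadrant contains both points or neither. A quadrant that contains neither meets the rectangle spanned by $x,y$ only if its corner is inside. So the rectangle contains an up-corner $c$ and a down-corner $c'$ with $c<c'$. Otherwise the staircase along the quadrants of its up-corners, completed along its top and right sides, would join $x$ to $y$ within a region.

As the rectangle lies in $\strip$, we have $h(c,c')=1$. We never have $s_j^0<s_i^0$ with $\beta_i<\beta_j$, so $c$ and $c'$ lie in the same square $K_l$. We identify this square with $K_0$ by $\phi^{-l}$, exchanging the names $x,y$ if $l$ is odd.

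We may take $c\in P$ and $c'\in Q$. The other possibility arises only in B, say with $c,c'\in P$ and $l=0$. Then the points of $P$ in the rectangle form a module, so they include $i_2$. Thus $x$ is not below $j_2$, and so neither is $y$. As $c<j_2$, this puts $j_2$ in the rectangle, and we replace $c'$ by $j_2$.

In A, each point $s_i^l$ is now incomparable with $x$ or with $y$, according to its position relative to $c$ or $c'$ in its antichain.

In B, the point $x$ is not above $i_1$, so neither is $y$. If $t(y)<t(i_1)$, then $c'=j_1$. In that case $x$ is below no point of $Q$ while $y$ is below the free ones, a contradiction. Hence $b(y)<b(i_1)$, and symmetrically $b(x)>b(j_1)$. So $y$, and therefore $x$, is above no point of $P$. It follows that $x$ is north-west of all the $s_i^l$, and symmetrically $y$ is south-east of them.

In both configurations, $\sigma(x)=(l-\beta_i)_i$ and the rectangle has $(l+p\eps,l+p\eps)$ in its interior. Three regions with this vector would give two such rectangles with disjoint interiors. So at most $E+1$ vectors are repeated, each only once.

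\medskip
\noindent\emph{Step 2: absolute vectors.} Let $x,y$ have equal absolute vectors, and let $R\neq\emptyset$ be the set of coordinates in which their signed vectors differ. Up to exchanging them, $x<s_i<y$ for all $i\in R$. By symmetry suppose that $R$ contains some $i\in P$.

Choose $j\in Q$ of level $E$ that is above all of $P$. Then $x<s_j^{\beta_i}$ and $\sigma_j(x)\leq-2$. Since $\sigma_j\leq1$, we get $y<s_j^{\beta_i}$. So $y$ is interior to $K_{\beta_i}$, and $R$ is a fold contained in $P$ whose members have a single level. Any landmark whose point in this square lies between $x$ and $y$ belongs to $R$.

In A, therefore, $R$ is a string of consecutive landmarks of equal level. In B, let $|R|\geq2$. Applying~\eqref{eq:fold} to $j_1$ and $j_2$ shows that $i_1,i_2\notin R$. By~\eqref{eq:fold}, $R$ is also a module, so it is a string of consecutive free points.

A fold determines both of its vectors. By Lemma~\ref{lem:cross} and Step~1, $k$ plus the number of absolute vectors is therefore at least $N-\Psi$ in A. In B it is at least $N-E(k-2E-2)-2\binom E2=N-E(k-E-3)$.

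\medskip
\noindent\emph{Step 3: choosing the vertices.} A \emph{grid point} is a point of $(\eps\mathbb Z)^2$ in the closure of $\strip$. Put $u(z)=(z,z+1)$ and $\bar u(z)=(z+1,z)$. For $0\leq l\leq E$, let $o_l=u(l)$ if $l$ is even and $o_l=\bar u(l)$ if $l$ is odd. Odd integers are \emph{forbidden} values of $t$, and even integers are forbidden values of $b$. A grid point is \emph{admissible} if it has no forbidden coordinate and is neither below $o_0$ nor above $o_E$.

Every signed vector occurs at an admissible point. First round both coordinates to $\eps\mathbb Z$ and truncate them to $[0,E+1]$. If this gives $u(l)$ or $\bar u(l)$ with $l$ an integer, use $o_l$. Otherwise, if $t$ is forbidden, change it by $\eps$ as follows. Move outwards if $t\in\{0,E+1\}$. In the other cases move right if $b\leq t$, and left if $b>t$. No cut is crossed, because in each coordinate the first landmark has level $0$ and the last has level $E$. Then treat $b$ in the same way.

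The \emph{rails} are the admissible points $u(z)$ and $\bar u(z)$ with $-\eps\leq z\leq E+\eps$. In A we exclude those with $z\equiv p\eps\pmod1$. The rails have distinct absolute vectors. Indeed, none is interior to a square, so by Step~2 it suffices to compare signed vectors. The sum $\sum_i\sigma_i=kz-\sum_i\beta_i$ determines $z$. For $z=l+r\eps$ with $0<r<k$, the points $u(z)$ and $\bar u(z)$ have the same vector only if $r$ of the points $s_i^0$ are below all the others. This happens only in A, for $r=p$.

Let the vertices of $G$ be the landmarks, the rails, and one admissible point for each absolute vector that is not the vector of a rail.

\medskip
\noindent\emph{Step 4: distances.} In the closed strip, if $\phi c<v$ and $v'$ is not above $c$, then $v'<v$. So $\sigma_i$ changes by at most $1$ along an edge of $G$. Let $v$ be a vertex with $\sigma_i(v)>0$, and let $c=s_i^l$ be the highest up-corner of $i$ below $v$. We find a neighbour of $v$ that is not above $c$.

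If $l=E$ or $v\in K_l$, take $o_l$. Otherwise $v$ is not above $\phi c$. Say $b(v)<t(c)+1$; the other case is the same with the coordinates exchanged. Put $z=t(c)-\eps/2$. Then $u(z)$ is incomparable with $v$ and is not above $c$. In A we have $z\not\equiv p\eps$, because the extreme landmarks of $Q$ have level $E$. So $u(z)$ is a rail, unless $z=l$ and $u(l)\neq o_l$.

In that case $b(v)\leq l+1<t(v)$. So $v$ is not a landmark, and since $l+1$ is forbidden, $b(v)\leq l+1-\eps$. We then take the rail $u(l-\eps)$. (With the coordinates exchanged and $l=0$, this is the rail $\bar u(-\eps)$.)

The case $\sigma_i(v)<0$ is symmetric. Hence $d(v,s_i)=1+|\sigma_i(v)|$ for $v\neq s_i$, and the landmarks are resolving. The path $o_0,\ldots,o_E$ is dominating, and a good cross pair of levels $0$ and $E$ is at distance $D$. So $G$ has diameter $D$.
\end{proof}

\section{Bipartite permutation graphs}\label{sec:bip}

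\begin{theorem}\label{thm:bip}
A bipartite permutation graph of diameter $D$ with a resolving set of size $k$ has at most $k(D-1)+2$ vertices.
\end{theorem}
\begin{proof}
Use the configuration of the graph, and delete the landmarks from the two colour classes. Each class is a chain, along which $\sigma_i$ is nondecreasing. The $E+3$ possible values of $\sigma_i$ are divided between the two classes by parity, and the values $-1$ and $1$ give the same distance. So the distance to $s_i$ changes at most $E$ times in total along the two chains. Hence $n-k\leq2+kE$.
\end{proof}

\begin{proposition}
The bound of Theorem~\ref{thm:bip} is attained for all $k\geq1$ and $D\geq2$.
\end{proposition}
\begin{proof}
Take vertices $v_{i,j}$ for $1\leq i\leq k$ and $0\leq j\leq E$, and join $v_{i,j}$ to $v_{i',j+1}$ when $i'\leq i$. Add a vertex $x$ joined to all $v_{i,E}$, and a leaf $y$ at $x$.

For a model, place $v_{i,j}$ at $u(z)$ or $\bar u(z)$ according to the parity of $j$, where $z=j+(i-1)/k$. Place $x$ and $y$ at $z=E+1$, with the parities of $E+1$ and $E$ respectively.

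For $j\geq1$, the distance $d(v_{i,0},v_{i',j})$ is $j$ if $i'\leq i$, and $j+2$ otherwise. The vertices $x$ and $y$ are at distance $D-1$ and $D$ from every $v_{i,0}$. So the $v_{i,0}$ are resolving. Since $d(v_{i,j},v_{i',j'})\leq|j-j'|+2$, the diameter is $D$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The maximum order is now known exactly for interval, unit interval and bipartite permutation graphs. For permutation graphs we assumed $k\geq4$ and $D\geq3$, and in the range $\sqrt k/C<D<\min\{C\sqrt k,\Psi+3\}$ our answer has an additive error $O(k)$. There, the two ways of destroying folds used in configurations A and B have comparable costs and can be combined. We leave the exact value in this range open.

\appendix

\section{Configurations with one far pair}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
We have $p,q\geq2$ and $|p-q|\leq1$. Let $u\in P$, $v\in Q$ be the far pair. All pieces are singletons, and $u$ and $v$ are at ends of their sequences. Every cross pair has $h_{ij}^*\geq1$ and $h(s_i,s_j)\leq2E+2$, so $a_i+a_j\geq0$. Shift the lift so that $a\geq0$ everywhere.

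Let $y$ and $z$ count the landmarks with $a=0$ in $P\setminus\{u\}$ and in $Q\setminus\{v\}$. The good cross pairs cost
\[2q\sum_{P\setminus\{u\}}a+2p\sum_{Q\setminus\{v\}}a+2(q-1)a_u+2(p-1)a_v.\]
Let $X_P$ be the first term plus the number of connected folds of size at least $2$ in $P$. Define $X_Q$ likewise. If $a_u=0$ and $e_v\leq0$, Lemma~\ref{lem:pieces}(b) gives $X_P\geq\psi(p,q)$. In general we lose only the strings that contain $u$, so $X_P\geq\psi(p,q)-y$. The same holds for $Q$.

If $z=0$, then $X_Q\geq2p(q-1)\geq\binom q2+p\geq\psi(q,p)+y+1$. With $\lambda_{uv}\geq E$, this proves the lemma. The case $y=0$ is symmetric.

Now let $y,z\geq1$. The cross pairs among these $y+z$ landmarks cost $0$, so these landmarks have $\gamma=e=0$. For such a $j\in Q$ we have $h_{uj}=1-2e_u$. Hence $e_u\in\{0,1\}$, and likewise $e_v\in\{0,1\}$. Also $e_u\leq a_u$ and $e_v\leq a_v$.

By the table, $\lambda_{uv}\geq E+1-e_u-e_v$, and the pairs within the sides cost at least $ye_u+ze_v$. Write $[\,\cdot\,]$ for the indicator of a condition. Then $X_P\geq\psi(p,q)-y[a_u>0]-ye_v$, and similarly for $X_Q$. Altogether $L\geq E+1+\Psi+\Delta_u+\Delta_v$, where
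\[\Delta_v=2(p-1)a_v+(z-y-1)e_v-z[a_v>0]\]
and $\Delta_u$ is defined symmetrically.

If $a_v=0$, then $\Delta_v=0$. If $a_v\geq1$ and $e_v=0$, then $\Delta_v\geq2(p-1)-(q-1)\geq0$. If $e_v=1$, then $\Delta_v\geq2(p-1)-p\geq0$. In the same way $\Delta_u\geq0$.
\end{proof}

\end{document}
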